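\documentclass[11pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,parskip}
\usepackage{hyperref}

\DeclareMathOperator{\id}{id}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Un}{\mathbf{1}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\Pol}{\mathscr{A}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Hsp}{\mathcal{H}}
\newcommand{\Ksp}{\mathcal{K}}
\newcommand{\slot}{\,\cdot\,}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Rem}[Theorem]{Remark}
\newtheorem{Rems}[Theorem]{Remarks}
\numberwithin{equation}{section}

\begin{document}
\title{Cancellation and invariant integrals for\\ C$^*$-algebraic partial compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
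\maketitle

\begin{abstract}
\noindent De Commer proved that a C$^*$-algebraic partial compact quantum semigroup has a unique invariant integral if it satisfies Woronowicz's cancellation laws and one further density condition. We show that the further condition can be replaced by the necessary requirement that $k$ be connected to $l$ whenever $l$ is connected to $k$, which answers a question of De Commer. Weak cancellation laws are enough, and, given one of them, an invariant integral exists if and only if the semigroup is a partial compact quantum group. We prove a Peter--Weyl theorem, by which every C$^*$-algebraic partial compact quantum group is a completion of an algebraic one. With no assumption on the objects, a cancellative semigroup contains a partial compact quantum group as a direct summand. Finally, we use a Kazhdan projection to show that neither cancellation law can be omitted, even when there is a single object and a bounded counit.
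\end{abstract}

\section*{Introduction}

Woronowicz defined a compact quantum group as a unital C$^*$-algebra with a comultiplication satisfying two \emph{cancellation laws}, and derived from these the Haar state and the Peter--Weyl theory \cite{Wor}. Van Daele showed that one of the laws already gives a one-sided invariant state \cite{VD}, and Murphy and Tuset showed that both laws may be replaced by \emph{weak cancellation laws} \cite{MT}.

Quantum groupoids with a classical, finite object set go back to Hayashi's \emph{compact quantum groups of face type} \cite{Hay}. Infinite object sets were treated algebraically by De Commer and Timmermann \cite{DCT}, who called the resulting structures \emph{partial compact quantum groups}. De Commer then gave a definition in the style of Woronowicz \cite{DC}. Besides the cancellation laws (D1), it involves a density condition (D2) which is invisible when there is only one object. The main general result of \cite{DC} is that (D1) and (D2) yield a unique invariant integral.

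Some hypothesis beyond (D1) is needed, as Raum observed: the category with a single non-identity arrow $1\to2$ is cancellative. Condition (D2) excludes this example, because it forces the relation `there is an arrow from $k$ to $l$' to be symmetric. Whether (D2) is equivalent to this symmetry is left open in \cite[Remark 2.7]{DC}, where it is verified in the commutative and cocommutative cases. The comparison with the algebraic theory of \cite{DCT} is also postponed there, and we know of no published account of it.

We answer the question affirmatively, and in a stronger form. One weak cancellation law and symmetry give a one-sided invariant integral, and the two weak laws and symmetry give both (D1) and (D2). These hypotheses cannot be reduced: under one weak cancellation law, a two-sided invariant integral exists \emph{only} for partial compact quantum groups. We also show that each C$^*$-algebraic partial compact quantum group contains a dense partial compact quantum group in the sense of \cite{DCT}.

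Two of our tools come from the case of one object, namely Van Daele's Ces\`aro and compactness argument and Woronowicz's averaging of compact operators over the regular representation; see \cite{MVD} for both. The order of the argument differs from that of \cite{DC}. There (D2) is used to pass from invariance at a single object to invariance everywhere. Here cancellation performs this step, and (D2) is obtained last, from representation theory.

The paper is organized as follows.

Four sections are devoted to general results. The \emph{first section} recalls the definitions and states the main theorem. In the \emph{second section}, we construct invariant integrals. In the \emph{third section}, we decompose the regular representation, prove the Peter--Weyl theorem and complete the proof of the main theorem. In the \emph{fourth section}, we drop the symmetry assumption and show that the `invertible part' of a cancellative semigroup is still a partial compact quantum group.

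The \emph{fifth section} contains an example. It is a compact quantum monoid which satisfies (D2) and one half of (D1), but has no Haar state.

\section{Partial compact quantum semigroups and cancellation}

Tensor products of C$^*$-algebras are minimal, and $[\slot]$ stands for closed linear span. Inner products are linear in the second variable. Bounded functionals are extended to multiplier algebras without comment. References to \cite{DC} use the numbering of the arXiv version.

\subsection{Semigroups and slice maps}

\begin{Def}[\cite{DC}]
A \emph{C$^*$-algebraic $I$-partial compact quantum semigroup} $\G$ is a C$^*$-algebra $A$ with mutually orthogonal projections $\Un_{kl}\in A$, $k,l\in I$, and a coassociative $^*$-homomorphism $\Delta:A\to M(A\otimes A)$ such that, in the strict topology,
\[\sum_{k,l}\Un_{kl}=1,\qquad \Delta(\Un_{kl})=\sum_m\Un_{km}\otimes\Un_{ml}.\]
\end{Def}

Throughout, $\G$ denotes such a semigroup, and we \emph{always assume} the non-degeneracy condition (U3) of \cite{DC}: $\Un_{kk}\neq0$ for all $k\in I$. We write $k\sim l$ if $\Un_{kl}\neq0$. This relation is reflexive, and it is transitive because $\Un_{kl}\otimes\Un_{lm}\leq\Delta(\Un_{km})$.

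Put $\lambda_k=\sum_m\Un_{km}$ and $\rho_m=\sum_k\Un_{km}$. Then $\Delta(1)=\sum_r\rho_r\otimes\lambda_r$, and
\begin{equation}\label{EqBase}
\begin{gathered}
\Delta(\lambda_k)=\Delta(1)(\lambda_k\otimes1),\qquad\Delta(\rho_m)=\Delta(1)(1\otimes\rho_m),\\
\Delta(1)(\rho_r\otimes1)=\Delta(1)(1\otimes\lambda_r).
\end{gathered}
\end{equation}
Elements of the spaces $\Un_{km}A\Un_{ln}$ are called \emph{homogeneous}. They span a dense $^*$-subalgebra $A_c$. For $a\in\Un_{km}A\Un_{ln}$, the elements
\[\Delta(a)(\rho_s\otimes1)=\Delta(a)(\Un_{ls}\otimes\Un_{sn}),\qquad(\rho_r\otimes1)\Delta(a)=(\Un_{kr}\otimes\Un_{rm})\Delta(a)\]
lie in $A\otimes A$. So, writing $\Delta_{rs}(a)=(\rho_r\otimes1)\Delta(a)(\rho_s\otimes1)$, we have for $a\in A_c$ that
\begin{equation}\label{EqDecay}
\|\Delta_{rs}(a)\|\to0\quad\text{when one of $r,s$ is fixed and the other tends to infinity.}
\end{equation}

For $\chi,\omega\in A^*$, write
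\[L_\omega=(\omega\otimes\id)\Delta,\qquad R_\omega=(\id\otimes\omega)\Delta,\qquad\chi*\omega=(\chi\otimes\omega)\Delta=\chi\circ R_\omega=\omega\circ L_\chi.\]
Call $\omega$ \emph{finitely supported} if $\omega=\omega(p\slot p)$ for a finite sum $p$ of the $\Un_{kl}$. For such $\omega$, the maps $L_\omega$ and $R_\omega$ preserve $A_c$. Finitely supported functionals are norm dense in $A^*$, so all $L_\omega$ and $R_\omega$ map $A$ into $A$. In particular, convolution is separately weak$^*$-continuous. Coassociativity gives
\[L_\chi R_\omega=R_\omega L_\chi,\qquad R_\chi R_\omega=R_{\chi*\omega},\qquad L_\omega L_\chi=L_{\chi*\omega}.\]
For a state $\omega$ and $a,c\in A$, we have the Cauchy--Schwarz inequality
\begin{equation}\label{EqCS}
\|L_{\omega(c\slot)}(a)\|^2\leq\omega(cc^*)\,\|L_\omega(a^*a)\|.
\end{equation}
We let $\St_{kl}$ be the weak$^*$-compact set of states with $\omega(\Un_{kl})=1$. It is non-empty exactly when $k\sim l$, and $\St_{kl}*\St_{lm}\subseteq\St_{km}$.

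\subsection{Density conditions and integrals}

\begin{Def}[\cite{DC}]
We call $\G$ a \emph{C$^*$-algebraic partial compact quantum group} if, with $P=\sum_k\Un_{kk}$,
\begin{enumerate}
\item[(D1)] $(A\otimes A)\Delta(1)=[(A\otimes1)\Delta(A)]=[(1\otimes A)\Delta(A)]$,
\item[(D2)] $A=[L_\omega(PAP)\mid\omega\in A^*]=[R_\omega(PAP)\mid\omega\in A^*]$.
\end{enumerate}
\end{Def}

\begin{Def}
Let $\phi_{kl}\in\St_{kl}$ for $k\sim l$, and $\phi_{kl}=0$ otherwise. This family is a \emph{left}, resp.\ \emph{right invariant integral} if for all $k,m\in I$ and $a\in A$,
\[R_{\phi_{km}}(a)=\sum_l\phi_{lm}(a)\Un_{lk},\qquad\text{resp.}\qquad L_{\phi_{km}}(a)=\sum_n\phi_{kn}(a)\Un_{mn}.\]
It is an \emph{invariant integral} if both identities hold.
\end{Def}

We write $\phi=\sum_{k,l}\phi_{kl}$. This is a weight on $A$ and a positive functional on $A_c$. For $c\in A_c$, the functionals $\phi(c\slot)$ and $\phi(\slot c)$ are bounded and finitely supported. The definition agrees with the one in \cite{DC}, by Lemma 2.10 of that paper and the comment after it.

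The next definition adapts the weak cancellation laws of \cite{MT}.

\begin{Def}
The \emph{weak left} and \emph{weak right cancellation laws} are the following conditions.
\begin{enumerate}
\item[(L)] $A\lambda_l=[L_{\omega(c\slot)}(a)\mid a,c\in A]$ for all $k,l\in I$ and $\omega\in\St_{kl}$.
\item[(R)] $A\rho_k=[R_{\omega(c\slot)}(a)\mid a,c\in A]$ for all $k,l\in I$ and $\omega\in\St_{kl}$.
\end{enumerate}
\end{Def}

\begin{Rems}\label{RemsWeak}
\begin{enumerate}
\item Passing to the opposite comultiplication and replacing $\Un_{kl}$ by $\Un_{lk}$ interchanges left and right in all these definitions.
\item The equality $(A\otimes A)\Delta(1)=[(A\otimes1)\Delta(A)]$ implies (L). Indeed, the left hand side contains $\Un_{kl}\otimes A\lambda_l$, and one applies $\omega\otimes\id$. Hence (D1) implies (L) and (R).
\item For $\omega\in\St_{kl}$, we have $L_{\omega(c\slot)}(a)\rho_m=L_{\omega(c\slot)}(a\Un_{km})$ by \eqref{EqBase}. So (L) gives
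\begin{equation}\label{EqLocal}
A\Un_{lm}=[L_{\omega(c\slot)}(a)\mid c\in A,\ a\in A\Un_{km}]\qquad(\omega\in\St_{kl},\ m\in I).
\end{equation}
\end{enumerate}
\end{Rems}

\begin{Theorem}\label{TheoMain}
The following conditions on $\G$ are equivalent.
\begin{enumerate}[(i)]
\item $\G$ is a C$^*$-algebraic partial compact quantum group.
\item {\rm(D1)} holds and $\sim$ is symmetric.
\item {\rm(L)} and {\rm(R)} hold and $\sim$ is symmetric.
\item {\rm(L)} holds and $\G$ admits an invariant integral.
\item $\G$ admits an invariant integral $\phi$ such that
\begin{equation}\tag{W}\label{EqW}
A=[L_{\phi(c\slot)}(a)\mid a,c\in A_c].
\end{equation}
\end{enumerate}
The invariant integral is then unique.
\end{Theorem}

The equivalence of (i) and (ii) answers the question in \cite[Remark 2.7]{DC}. For $|I|=1$, the equivalence of (i) and (iii) is the theorem of Murphy and Tuset. The proof takes up the next two sections.

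\section{Invariant integrals}

\begin{Theorem}\label{TheoLeft}
Assume that $\G$ satisfies {\rm(L)}. Then $\G$ admits a left invariant integral if and only if $\sim$ is symmetric.
\end{Theorem}

We first work at one object, following the method of \cite{VD}. It is important that the next lemma holds on the whole left ideal $A\Un_{mm}$, and not just on the corner $\Un_{mm}A\Un_{mm}$.

\begin{Lem}\label{LemCorner}
Assume {\rm(L)}, and let $m\in I$. There exists $h\in\St_{mm}$ such that $R_h(x)=h(x)\Un_{mm}$ for all $x\in A\Un_{mm}$.
\end{Lem}

\begin{proof}
For $h\in\St_{mm}$ and $x\in A\Un_{mm}$, put $N_h(x)=R_h(x)-h(x)\Un_{mm}$. This lies in $A\Un_{mm}$ by \eqref{EqBase}. For $\omega\in\St_{mm}$, let
\[K_\omega=\{h\in\St_{mm}\mid\omega(c'N_h(x))=0\text{ for all }c'\in A,\ x\in A\Un_{mm}\}.\]
This set is weak$^*$-closed, since $\omega(c'N_h(x))=h(L_{\omega(c'\slot)}(x))-h(x)\omega(c')$.

To see that $K_\omega$ is non-empty, let $h\in\St_{mm}$ be a cluster point of the Ces\`aro means of the convolution powers of $\omega$. Then $\omega*h=h*\omega=h$. Take $a\in A\Un_{mm}$, and put $b=R_h(a)$ and $y=\Delta(b)-b\otimes1$. As $R_\omega(b)=b$, we have
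\[(h\otimes\omega)(y^*y)=(h*\omega)(b^*b)-2\,\mathrm{Re}\,h(b^*R_\omega(b))+h(b^*b)=0.\]
Hence $(h\otimes\omega)((c\otimes c')y)=0$ for all $c,c'\in A$, that is,
\[\omega(c'L_{h(c\slot)}(b))=h(cb)\omega(c').\]
For $x=L_{h(c\slot)}(a)$, we have $L_{h(c\slot)}(b)=R_h(x)$ and $h(cb)=h(x)$, so this says $\omega(c'N_h(x))=0$. These $x$ span a dense subspace of $A\Un_{mm}$ by \eqref{EqLocal}. Therefore $h\in K_\omega$.

By the Cauchy--Schwarz inequality, $h\in K_\omega$ if and only if $\omega(N_h(x)^*N_h(x))=0$ for all $x\in A\Un_{mm}$. So if $\omega$ is the average of $\omega_1,\ldots,\omega_n$, then $K_\omega\subseteq\bigcap_iK_{\omega_i}$. By compactness, some $h$ lies in every $K_\omega$. For this $h$, all states of $\Un_{mm}A\Un_{mm}$ vanish on $N_h(x)^*N_h(x)$, and thus $N_h(x)=0$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{TheoLeft})]
Let $\phi$ be left invariant and $m\sim k$. Then $R_{\phi_{km}}(\Un_{mm})=\Un_{mk}\neq0$. Hence $\phi_{km}\neq0$, and $k\sim m$.

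Conversely, assume that $\sim$ is symmetric. Fix $m$, and take $h$ as in Lemma \ref{LemCorner}. For $l\sim m$, choose $\theta_l\in\St_{lm}$ and put $\phi_{lm}=\theta_l*h\in\St_{lm}$. For the remaining $l$, put $\phi_{lm}=0$.

Let $l\sim m$. By symmetry there exists $\chi\in\St_{ml}$. For $c\in A$ and $a\in A\Un_{mm}$,
\[R_h(L_{\chi(c\slot)}(a))=L_{\chi(c\slot)}(R_h(a))=h(a)L_{\chi(c\slot)}(\Un_{mm})=h(a)\chi(c)\Un_{lm}.\]
By \eqref{EqLocal}, it follows that $R_h(A\Un_{lm})\subseteq\C\Un_{lm}$. Applying $\theta_l$ identifies the scalar: $R_h(x)=\phi_{lm}(x)\Un_{lm}$ for $x\in A\Un_{lm}$. Since $R_h$ vanishes on $A\rho_n$ for $n\neq m$, we obtain
\[R_h(a)=\sum_l\phi_{lm}(a)\Un_{lm}\]
for $a\in A_c$, and then for all $a\in A$ by continuity.

If $k\sim m$, then $R_{\phi_{km}}=R_{\theta_k}R_h$ and $R_{\theta_k}(\Un_{lm})=\Un_{lk}$. This gives $R_{\phi_{km}}(a)=\sum_l\phi_{lm}(a)\Un_{lk}$. If $k\not\sim m$, both sides of this identity vanish, because no $l$ is equivalent to both $k$ and $m$.
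\end{proof}

\begin{Cor}\label{CorTwo}
If $\phi$ is a left and $\psi$ a right invariant integral, then $\phi=\psi$. If {\rm(L)} and {\rm(R)} hold and $\sim$ is symmetric, then $\G$ has a unique invariant integral.
\end{Cor}

\begin{proof}
As in \cite[Lemma 2.12]{DC}, one has $\phi_{km}=\psi_{kk}*\phi_{km}=\psi_{km}$. For the second claim, apply Theorem \ref{TheoLeft} to $\G$ and to its opposite.
\end{proof}

\section{Representations and the Peter--Weyl theorem}

We use the unitary, row- and column finite dimensional (rcfd) representations of \cite{DC}, written out in a homogeneous orthonormal basis.

\begin{Def}
A \emph{unitary rcfd representation} $u$ consists of a set $J$, two maps $i\mapsto i^-$ and $i\mapsto i^+$ from $J$ to $I$ with finite fibres, and elements $u_{ij}\in\Un_{i^-j^-}A\Un_{i^+j^+}$ such that
\begin{gather}
\Delta_{rs}(u_{ij})=\sum_{g:\,(g^-,g^+)=(r,s)}u_{ig}\otimes u_{gj},\label{EqRep}\\
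\sum_{g:\,g^+=l}u_{gi}^*u_{gj}=\delta_{ij}\Un_{lj^+},\qquad\sum_{g:\,g^-=m}u_{ig}u_{jg}^*=\delta_{ij}\Un_{i^-m}.\label{EqUni}
\end{gather}
We call $(i^-,i^+)$ the \emph{degree} of $i$. We denote by $\Pol$ the linear span of all coefficients $u_{ij}$ of all such $u$, and put $\Pol^\dagger=\{x^*\mid x\in\Pol\}$.
\end{Def}

The trivial representation has $J=I$ and $u_{km}=\Un_{km}$. Finite direct sums and tensor products of unitary rcfd representations are again of this kind \cite[Lemma 3.6]{DC}. Here the tensor product of $u$ and $v$ is indexed by the pairs $(i,i')$ with $i^+=i'^-$, and has coefficients $u_{ij}v_{i'j'}$. So $\Pol$ is a subalgebra of $A_c$ containing all $\Un_{km}$. Both $\Pol$ and $\Pol^\dagger$ are stable under $L_\omega$ and $R_\omega$ for finitely supported $\omega$.

\emph{Until the end of the proof of Theorem \ref{TheoPW}, we assume that $\G$ has an invariant integral $\phi$ satisfying \eqref{EqW}.}

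\begin{Theorem}\label{TheoPW}
Conditions {\rm(D1)} and {\rm(D2)} hold. Moreover, $\Pol$ is a dense $^*$-subalgebra of $A$ on which $\phi$ is faithful. With the maps $\Delta_{rs}$, the integral $\phi$, and the counit and antipode
\[\varepsilon(u_{ij})=\delta_{ij},\qquad S(u_{ij})=u_{ji}^*,\]
it is a partial compact quantum group in the sense of \cite{DCT}.
\end{Theorem}

The proof rests on a strong form of invariance, on the decomposition of the regular representation, and on a description of the image of the convolution algebra in a representation. For $\omega\in A^*$, we write $\bar\omega(x)=\overline{\omega(x^*)}$.

\subsection{Strong invariance}

\begin{Lem}\label{LemStrong}
For a unitary rcfd representation $u$ and $a\in A_c$, we have, with finite sums,
\begin{align}
R_{\phi(u_{gj}\slot)}(a)&=\sum_i\phi(u_{ij}a)\,u_{ig}^*,\label{EqSL}\\
L_{\phi(\slot u_{ig})}(a)&=\sum_j\phi(au_{ij})\,u_{gj}^*.\label{EqSR}
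\end{align}
\end{Lem}

\begin{proof}
From \eqref{EqRep} and \eqref{EqUni}, we get
\begin{equation}\label{EqGalois}
\begin{aligned}
\sum_{i:\,i^+=l}(u_{ig}^*\otimes1)\Delta(u_{ij})&=\Un_{lg^+}\otimes u_{gj},\\
\sum_{j:\,j^-=m}\Delta(u_{ij})(1\otimes u_{gj}^*)&=u_{ig}\otimes\Un_{g^-m}.
\end{aligned}
\end{equation}
Multiply the first identity on the right by $\Delta(a)$, and apply $\id\otimes\phi_{g^-j^-}$. Left invariance gives
\[\sum_{i:\,i^+=l}\phi(u_{ij}a)\,u_{ig}^*=\Un_{lg^+}R_{\phi(u_{gj}\slot)}(a).\]
As $R_{\phi(u_{gj}\slot)}(a)\in\rho_{g^+}A_c$, summing over $l$ proves \eqref{EqSL}. For \eqref{EqSR}, multiply the second identity on the left by $\Delta(a)$, apply $\phi_{i^+g^+}\otimes\id$, use right invariance, and sum over $m$.
\end{proof}

\subsection{The regular representation}

Let $A$ act on $\Ksp$ in its universal representation, and put $M=A''$. We extend $\Delta$ to a normal $^*$-homomorphism $M\to M\bar\otimes M$, and identify $A^*$ with $M_*$. The invariance identities extend to $M$ by normality.

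Fix $t\in I$. Let $\Hsp_m$ be the GNS space of $\phi_{mt}$, with cyclic vector $\Omega_m$; both are zero if $m\not\sim t$. Put
\[\Hsp=\bigoplus_m\Hsp_m=\bigoplus_{m,n}\Hsp_{mn},\qquad\Hsp_{mn}=\lambda_n\Hsp_m,\qquad\Lambda(a)=\sum_ma\Omega_m\quad(a\in A_c).\]
Let $p_{mn}$ be the projection onto $\Hsp_{mn}$, and write $\lambda^\Hsp_m=\sum_np_{mn}$ and $\rho^\Hsp_n=\sum_mp_{mn}$.

For $a\in A\Un_{kt}$, $a'\in A\Un_{k't}$ and $\xi,\xi'\in\Ksp$, left invariance gives
\[\sum_m\langle\Delta(a)(\xi\otimes\Omega_m),\Delta(a')(\xi'\otimes\Omega_m)\rangle=\delta_{kk'}\,\phi_{kt}(a^*a')\langle\xi,\lambda_k\xi'\rangle.\]
Thus
\[V(\xi\otimes a\Omega_k)=\sum_m\Delta(a)(\xi\otimes\Omega_m)\qquad(a\in A\Un_{kt})\]
defines a partial isometry on $\Ksp\otimes\Hsp$ with $V^*V=\sum_k\lambda_k\otimes\lambda_k^\Hsp$. Its slices are
\begin{equation}\label{EqSlices}
(\id\otimes\langle\eta,\slot\Lambda(a)\rangle)(V)=R_{\theta_\eta}(a),\qquad(\omega\otimes\id)(V)\Lambda(a)=\Lambda(L_\omega(a)),
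\end{equation}
where $a\in A_c$, $\eta\in\Hsp_m$, $\theta_\eta(x)=\langle\eta,x\Omega_m\rangle$, and $\omega$ is finitely supported. By the first formula, $V\in M\bar\otimes B(\Hsp)$ and all matrix coefficients of $V$ lie in $A$.

Put $X=V^*$. The second formula, together with $L_{\chi*\omega}=L_\omega L_\chi$, and the relations \eqref{EqBase} give respectively
\begin{equation}\label{EqX}
(\Delta\otimes\id)(X)=X_{13}X_{23},\qquad(\Un_{km}\otimes1)X(\Un_{ln}\otimes1)=(1\otimes p_{kl})X(1\otimes p_{mn}).
\end{equation}
In particular, $X=X\Pi$ for $\Pi=\sum_n\rho_n\otimes\rho^\Hsp_n$. We do not know at this point that $X^*X=\Pi$.

For $a\in\Un_{lq}A\Un_{kt}$, let $T$ be the rank one operator $\zeta\mapsto\langle\Lambda(a),\zeta\rangle\Lambda(a)$. Define
\[Y=X^*(1\otimes T)X,\qquad Q_n=(\phi_{ln}\otimes\id)(Y).\]

\begin{Lem}\label{LemAverage}
The sum $Q^a=\sum_nQ_n$ is a bounded positive operator commuting with all $p_{mn}$. If $e$ is its spectral projection for an interval $(\epsilon,\infty)$ with $\epsilon>0$, then $1\otimes e$ commutes with $X$, and $X(1\otimes e)$ is a unitary rcfd representation on $e\Hsp$. If $\eta\in\Hsp_{mn}$ and $Q^a\eta=0$, then $\phi(R_{\theta_\eta}(a)c)=0$ for all $c\in A_c$.
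\end{Lem}

\begin{proof}
Define $y_{mn}:\Ksp\to\Ksp\otimes\Hsp_{mn}$ by $y_{mn}\xi=\Delta_{nm}(a)(\xi\otimes\Omega_m)$. Then
\[V(\xi\otimes\Lambda(a))=\sum_{m,n}y_{mn}\xi,\qquad y_{mn}=(\Un_{ln}\otimes1)\,y_{mn}\,\Un_{km}.\]
It follows that $Q_n=\sum_mQ_{mn}$, where $Q_{mn}=(\phi_{ln}\otimes\id)(y_{mn}y_{mn}^*)\in B(\Hsp_{mn})$. Since $\Delta_{nm}(a)\in A\otimes A$, the operator $Q_{mn}$ is compact, and $\|Q_{mn}\|\leq\|\Delta_{nm}(a)\|^2$. So $Q=Q^a$ is bounded and commutes with the $p_{mn}$. By \eqref{EqDecay}, all $e\lambda^\Hsp_m$ and $e\rho^\Hsp_n$ have finite rank.

By \eqref{EqX}, we have $(\Delta\otimes\id)(Y)=X_{23}^*Y_{13}X_{23}$. Apply $\phi_{lr}$ to the first leg. Right invariance gives $\sum_n\Un_{rn}\otimes Q_n=X^*(1\otimes Q_r)X$, and summing over $r$ yields
\[X^*(1\otimes Q)X=\Pi(1\otimes Q).\]
The projection $XX^*=\sum_k\lambda_k\otimes\lambda^\Hsp_k$ commutes with $1\otimes Q$. Multiplying by $X$ on the left, we therefore find $(1\otimes Q)X=X(1\otimes Q)$. Substituting this back gives $X^*X(1\otimes Q)=\Pi(1\otimes Q)$. Both identities pass from $Q$ to $e$. Hence the coefficients of $X(1\otimes e)$ in a homogeneous orthonormal basis of $e\Hsp$ satisfy \eqref{EqRep} and \eqref{EqUni}.

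Finally, for $\eta\in\Hsp_{mn}$, the element $x=R_{\theta_\eta}(a)$ lies in $\Un_{ln}A\Un_{km}$, and $\langle\eta,Q\eta\rangle=\phi_{ln}(xx^*)$. The last claim follows by the Cauchy--Schwarz inequality.
\end{proof}

\begin{Prop}\label{PropDense}
The algebra $\Pol$ is dense in $A$.
\end{Prop}

\begin{proof}
We first show that $\Lambda(\Pol^\dagger)$ is dense in $\Hsp$. This subspace is stable under the $p_{mn}$, so it suffices to show that any $\eta\in\Hsp_{mn}$ orthogonal to it is zero.

Take $a$ and $e$ as in Lemma \ref{LemAverage}. Let $u$ be the matrix of $X(1\otimes e)$ in a homogeneous orthonormal basis $(\zeta_j)$ of $e\Hsp$, and consider the finite sums $x_i=\sum_j\langle\zeta_j,\eta\rangle u_{ij}$. For $\chi=\phi(\slot u_{ig})$, the range of $(\chi\otimes\id)(V)$ lies in the closure of $\Lambda(\Pol^\dagger)$, by \eqref{EqSR} and \eqref{EqSlices}. Hence $(\bar\chi\otimes\id)(X)\eta=0$. Pairing with $\zeta_i$ gives $\phi(u_{ig}^*x_i)=0$ for all $i,g$, so that $\phi(x_i^*x_i)=0$. But
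\[\sum_{i:\,i^+=n}x_i^*x_i=\|e\eta\|^2\Un_{nn}\]
by \eqref{EqUni}. So $e\eta=0$ for every $\epsilon>0$, which means $Q^a\eta=0$. The lemma now gives
\[\theta_\eta(L_{\phi(\slot c)}(a))=\phi(R_{\theta_\eta}(a)c)=0\qquad(c\in A_c)\]
for every homogeneous $a\in A\rho_t$. The same is true for homogeneous $a\in A\rho_s$ with $s\neq t$, since then $R_{\theta_\eta}(a)=0$. Taking adjoints in \eqref{EqW}, we see that the elements $L_{\phi(\slot c)}(a)$ span a dense subspace of $A$. Thus $\theta_\eta=0$, and $\eta=0$.

Now let $c\in A_c$ be homogeneous. For $a\in A\Un_{kt}$, inequality \eqref{EqCS} and right invariance give
\[\|L_{\phi(c\slot)}(a)\|^2\leq\phi(cc^*)\,\|a\Omega_k\|^2.\]
By the first part, $a\Omega_k$ is a limit of vectors $a'\Omega_k$ with $a'\in\Pol^\dagger\Un_{kt}$. So $L_{\phi(c\slot)}(a)$ is a norm limit of the elements $L_{\phi(c\slot)}(a')\in\Pol^\dagger$. As $k$ and $t$ were arbitrary, \eqref{EqW} shows that $\Pol^\dagger$ is dense in $A$. Hence so is $\Pol$.
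\end{proof}

\subsection{The image of the convolution algebra}

Let $u$ be a unitary rcfd representation, indexed by $J$. We now write $p_{kl}$ for the finite rank projection of $\ell^2(J)$ onto the span of the basis vectors $\delta_i$ of degree $(k,l)$. For finitely supported $\omega$, the matrix $u(\omega)=(\omega(u_{ij}))_{i,j}$ has finitely many non-zero entries. Let $B$ be the space of all these matrices, and put
\[\beta(a)=u(\phi(\slot a))\in B\qquad(a\in A_c).\]

\begin{Lem}\label{LemStar}
The space $B$ is a $^*$-algebra containing all $p_{kl}$, and $B=\beta(\Pol)$.
\end{Lem}

\begin{proof}
Put $B_1=\beta(A_c)$. We have $p_{kl}\beta(a)p_{mn}=\beta(\Un_{ln}a\Un_{km})$, and the right hand side defines a bounded map from $A$ to a finite dimensional space. So, for any dense subspace $D\subseteq A_c$,
\begin{equation}\label{EqBlock}
p_{kl}B_1p_{mn}=p_{kl}\beta(D)p_{mn}.
\end{equation}
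In particular, $B_1=\beta(\Pol)$ by Proposition \ref{PropDense}.

Applying a finitely supported $\omega$ to \eqref{EqSL} gives
\begin{equation}\label{EqBeta}
\beta(L_\omega(a))=u(\bar\omega)^*\beta(a).
\end{equation}
For $\omega=\phi(c^*\slot)$, the right hand side is $\beta(c)^*\beta(a)$. By \eqref{EqW} and \eqref{EqBlock}, the space $B_1$ is therefore the linear span of the products $\beta(c)^*\beta(a)$. Hence $B_1$ is a $^*$-algebra.

By \eqref{EqUni}, we have $\sum_{j:\,j^-=g^-}\beta(u_{gj}^*)\delta_j=\delta_g$ for each $g\in J$. So $B_1$ acts non-degenerately. If $\zeta\in p_{kl}\ell^2(J)$ is annihilated by $p_{kl}B_1p_{kl}$, then $\langle\zeta,b^*b\zeta\rangle=0$ for all $b\in B_1$, and so $\zeta=0$. The finite dimensional $^*$-algebra $p_{kl}B_1p_{kl}$ thus contains $p_{kl}$.

Taking for $\beta(a)$ in \eqref{EqBeta} a large finite sum of the $p_{kl}$, we conclude that $b^*\in B_1$ for all $b\in B$. Hence $B=B_1$.
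\end{proof}

\begin{proof}[Proof (of Theorem \ref{TheoPW})]
The first identity in \eqref{EqGalois} shows that $[(A\otimes1)\Delta(A)]$ contains $A\Un_{lr}\otimes\Pol\lambda_r$ for all $l,r$. By Proposition \ref{PropDense}, it contains $(A\otimes A)\Delta(1)$. The reverse inclusion holds because $(\rho_r\otimes1)\Delta(A_c)\subseteq A\otimes A$. In the same way, the second identity gives $[\Delta(A)(1\otimes A)]=\Delta(1)(A\otimes A)$. Taking adjoints completes the proof of (D1).

For (D2), suppose that $\omega\in A^*$ vanishes on $L_\chi(PAP)$ for all $\chi$. Fix $u$ and $k,l,m,n$, and let $b=u(\omega(\Un_{km}\slot\Un_{ln}))=p_{kl}bp_{mn}$. By Lemma \ref{LemStar}, there is a finitely supported $\chi$ with $u(\chi)=b^*$. All $u_{jj}$ lie in $PAP$, so for $j$ of degree $(m,n)$,
\[0=\omega(L_\chi(u_{jj}))=\sum_g\chi(u_{jg})\omega(u_{gj})=(b^*b)_{jj}.\]
Hence $b=0$. So $\omega$ vanishes on $\Pol$, and $\omega=0$. The Hahn--Banach theorem gives the first equality in (D2). The second follows in the same way from $\omega(R_\chi(u_{ii}))=(bb^*)_{ii}$, for $i$ of degree $(k,l)$.

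Given $j\in J$, Lemma \ref{LemStar} provides $a\in\Pol$ with $\beta(a)=p_{j^-j^+}$. Then \eqref{EqSL} reads $u_{jg}^*=R_{\phi(u_{gj}\slot)}(a)\in\Pol$. So $\Pol$ is a $^*$-algebra.

Using direct sums, any $x\in\Pol$ is a finite sum $\sum\alpha_{ij}u_{ij}$ for a single $u$. We have $x=0$ if and only if $\sum\alpha_{ij}b_{ij}=0$ for all $b\in B$. If $\phi(xx^*)=0$, this equation holds for all $b=\beta(a)$, so $x=0$. Thus $\phi$ is faithful on $\Pol$. If $x=0$, then taking for $b$ a sum of the $p_{kl}$ gives $\sum\alpha_{ii}=0$, and taking $b=u(\bar\omega)^*$ gives $\omega(\sum\alpha_{ij}u_{ji}^*)=0$ for all finitely supported $\omega$. So $\varepsilon$ and $S$ are well defined.

It remains to check the axioms of \cite[Section 1]{DCT}. By \eqref{EqRep}, the element $\Delta_{rs}(x)$ lies in the algebraic tensor square of $\Pol$, and it is non-zero for only finitely many values of one index when the other is fixed. The same formula shows that $\varepsilon$ is a counit. The trivial representation gives $\varepsilon(\Un_{kk})=1$. Tensor products give $\varepsilon(xy)=\varepsilon(x)\varepsilon(y)$ for $x\in\Pol\Un_{ln}$ and $y\in\Un_{ln}\Pol$. The map $S$ sends $\Un_{km}\Pol\Un_{ln}$ to $\Un_{nl}\Pol\Un_{mk}$. For $x=u_{ij}$, the antipode identities
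\[x_{(1)}S(x_{(2)})=\sum_k\varepsilon(\lambda_kx)\lambda_k,\qquad S(x_{(1)})x_{(2)}=\sum_k\varepsilon(x\rho_k)\rho_k\]
are the relations \eqref{EqUni}. So $\Pol$ is a partial Hopf $^*$-algebra with positive invariant integral $\phi$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{TheoMain})]
The implication (i)$\Rightarrow$(ii) is \cite[Lemma 2.6]{DC}, and (ii)$\Rightarrow$(iii) was noted in Remarks \ref{RemsWeak}. Corollary \ref{CorTwo} gives (iii)$\Rightarrow$(iv) and uniqueness. For (iv)$\Rightarrow$(v), apply (L) to the states $\phi_{ll}$. Finally, (v)$\Rightarrow$(i) is part of Theorem \ref{TheoPW}.
\end{proof}

In particular, Theorem \ref{TheoPW} applies to every C$^*$-algebraic partial compact quantum group. We also obtain an extension of \cite[Theorem 4.2]{BMT}, which treats a single object and a bounded counit.

\begin{Cor}
Assume that $\G$ has an invariant integral which is faithful as a weight on $A$, and that $A=[L_\omega(A)\mid\omega\in A^*]$. Then $\G$ is a C$^*$-algebraic partial compact quantum group.
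\end{Cor}

\begin{proof}
Let $\theta\in A^*$ vanish on the right hand side of \eqref{EqW}. Then $\phi(cR_\theta(a))=0$ for all $a,c\in A_c$, so $R_\theta=0$ by faithfulness. Hence $\theta\circ L_\omega=\omega\circ R_\theta=0$ for all $\omega$, and $\theta=0$. Thus \eqref{EqW} holds.
\end{proof}

\section{The invertible part of a cancellative semigroup}

We now make no assumption on $\sim$. Write $k\approx l$ if $k\sim l$ and $l\sim k$, and put
\[z=\sum_{k\approx l}\Un_{kl}\in M(A).\]
If $k\sim l\sim m$, then $k\approx m$ if and only if $k\approx l\approx m$. Hence $\Delta(z)=(z\otimes z)\Delta(1)$.

\begin{Theorem}\label{TheoCore}
Assume that $\G$ satisfies {\rm(L)} and {\rm(R)}. Then $z$ is central. With the restriction of $\Delta$ and the projections $z\Un_{kl}$, the direct summand $zA$ is a C$^*$-algebraic $I$-partial compact quantum group. In particular, it has a unique invariant integral.
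\end{Theorem}

The point is centrality, which we deduce from the following lemma.

\begin{Lem}\label{LemPrim}
Assume {\rm(L)} and {\rm(R)}. Let $d\in M(A)$ be a sum of some of the $\Un_{kl}$, and suppose that $\Delta(d)=(d\otimes1+1\otimes d)\Delta(1)$. Then $dAz=0$.
\end{Lem}

\begin{proof}
Fix $m\in I$. Lemma \ref{LemCorner}, applied to the opposite semigroup, gives $h\in\St_{mm}$ with $L_h(x)=h(x)\Un_{mm}$ for $x\in A\Un_{mm}$. In particular, $h*h=h$. Let $H$ be the GNS space of $h$, with cyclic vector $\Omega$. Then $D(a\Omega)=\Delta(a)(\Omega\otimes\Omega)$ defines an isometry $D:H\to H\otimes H$, with
\[Dd=(d\otimes1+1\otimes d)D,\qquad(D\otimes1)D=(1\otimes D)D=:D'.\]
The first relation gives $d=D^*(d\otimes1+1\otimes d)D$. Using the two expressions for $D'$, we find
\[D'^*(d\otimes1\otimes1+1\otimes d\otimes1)D'=D^*(d\otimes1)D=D'^*(d\otimes1\otimes1)D'.\]
Therefore $(1\otimes d\otimes1)D'=0$. Pairing the outer legs of $D'(a\Omega)$ with $c^*\Omega$ and $c'^*\Omega$, we obtain
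\[d\,L_{h(c\slot)}R_{h(c'\slot)}(a)\,\Omega=0\qquad(a\in A\Un_{mm},\ c,c'\in A).\]
By \eqref{EqLocal} and its right-handed version, the elements $L_{h(c\slot)}R_{h(c'\slot)}(a)$ span a dense subspace of $A\Un_{mm}$. So $dH=0$, that is, $h(a^*da)=0$ for all $a\in A$.

For $a\in A\Un_{mm}$ and $c\in A$, the hypothesis on $d$ gives
\[d\,L_{h(c\slot)}(a)=L_{h(c\slot)}(da)-L_{h(cd\slot)}(a).\]
Both terms on the right vanish by \eqref{EqCS}, since $L_h(a^*da)=h(a^*da)\Un_{mm}=0$ and $h(cdc^*)=0$. Now \eqref{EqLocal} gives $dA\Un_{mm}=0$.

The projection $(1\otimes d)\Delta(1)$ is dominated by $\Delta(d)$. Hence $(1\otimes d)\Delta(a)=0$ for $a\in A\Un_{mm}$. If $k\approx m$, then applying \eqref{EqLocal} to a state in $\St_{mk}$ shows that $dA\Un_{km}=0$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{TheoCore})]
Suppose that $l\sim n$ but $n\not\sim l$. Put
\[U=\{r\in I\mid n\sim r\},\qquad d=\sum_{k\notin U,\ r\in U}\Un_{kr}.\]
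Then $\Un_{ln}\leq d$. By transitivity, a chain $k\sim r\sim m$ cannot leave $U$ once it is in $U$. So it starts outside $U$ and ends in $U$ if and only if exactly one of its two steps does so. This means that $\Delta(d)=(d\otimes1+1\otimes d)\Delta(1)$. Lemma \ref{LemPrim} gives $\Un_{ln}Az=0$. Thus $(1-z)Az=0$, and $z$ is central.

Since $\Delta(z)=(z\otimes z)\Delta(1)$, the summand $zA$ is an $I$-partial compact quantum semigroup. It satisfies (U3), and its associated relation is the symmetric relation $\approx$. For $k\approx l$ and $\omega\in\St_{kl}$, we have $zL_{\omega(c\slot)}(a)=L_{\omega(zc\slot)}(za)$, and likewise for $R$. So $zA$ inherits (L) and (R), and Theorem \ref{TheoMain} applies.
\end{proof}

\section{A left cancellative quantum monoid without Haar state}

Theorem \ref{TheoMain} replaces (D2) by a condition on the objects. One might hope instead to keep (D2) and to discard half of (D1), since a left cancellative compact monoid is a group. The quantum analogue of this fact is false.

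\begin{Theorem}\label{TheoEx}
There exists a unital C$^*$-algebra $A$ with a unital coassociative $^*$-homomorphism $\Delta:A\to A\otimes A$ such that
\begin{enumerate}[a)]
\item $[(A\otimes1)\Delta(A)]=A\otimes A$,
\item $A$ has a character $\varepsilon$ with $L_\varepsilon=R_\varepsilon=\id$, so that {\rm(D2)} holds,
\item $A$ has two distinct left invariant states, and no right invariant state.
\end{enumerate}
\end{Theorem}

Let $\Gamma$ be an infinite, finitely generated, simple group with property (T). Such groups exist by \cite[Corollary 21]{CR}. Finitely generated linear groups are residually finite, so all finite dimensional unitary representations of $\Gamma$ are trivial. Let $p$ be the \emph{Kazhdan projection} in the full group C$^*$-algebra $C^*(\Gamma)$ \cite{AW}. It is central, and acts in every unitary representation as the projection onto the invariant vectors. The canonical trace $\tau$ vanishes on $p$, because $\Gamma$ is infinite.

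The following identity is known. A more general form was used by Han \cite{Han} to treat a different question.

\begin{Lem}\label{LemKaz}
For the comultiplication $\Delta(\gamma)=\gamma\otimes\gamma$ on $C^*(\Gamma)$, one has $\Delta(p)=p\otimes p$.
\end{Lem}

\begin{proof}
Let $\pi$ be a faithful representation of $C^*(\Gamma)$. An invariant vector for $\gamma\mapsto\pi(\gamma)\otimes\pi(\gamma)$ is a Hilbert--Schmidt intertwiner $T$ from $\bar\pi$ to $\pi$. The eigenspaces of $T^*T$ and $TT^*$ for non-zero eigenvalues are finite dimensional and invariant, so $\Gamma$ acts trivially on them. Hence the invariant vectors form exactly the range of $\pi(p)\otimes\pi(p)$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{TheoEx})]
Write $C^*(\Gamma)=\C p\oplus C$ with $C=(1-p)C^*(\Gamma)$, and put
\[A=\C\oplus C\oplus C,\qquad f=(0,1_C,0).\]
We embed $C^*(\Gamma)$ into $A$ by $\mu p+x\mapsto(\mu,x,x)$. The elements $\gamma$ and $\gamma f$, for $\gamma\in\Gamma$, span a dense subspace of $A$. A unital $^*$-homomorphism defined on $A$ is the same as a unital $^*$-homomorphism $\pi$ on $C^*(\Gamma)$ together with a projection, the image of $f$, which commutes with the range of $\pi$ and is orthogonal to $\pi(p)$.

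Since $fp=0$, the element $1\otimes f+f\otimes p$ is a central projection orthogonal to $p\otimes p$. By Lemma \ref{LemKaz}, we can therefore define $\Delta$ on $A$ by
\[\Delta(\gamma)=\gamma\otimes\gamma,\qquad\Delta(f)=1\otimes f+f\otimes p.\]
It is coassociative, as both iterates send $f$ to $1\otimes1\otimes f+1\otimes f\otimes p+f\otimes p\otimes p$.

The elements $a$ with $1\otimes a\in[(A\otimes1)\Delta(A)]$ form a closed subalgebra of $A$. It contains $\Gamma$, because $1\otimes\gamma=(\gamma^{-1}\otimes1)\Delta(\gamma)$, and so it contains $p$. It then contains $f$, because $1\otimes f=\Delta(f)-(f\otimes1)(1\otimes p)$. This proves a).

The character $\varepsilon(\mu,x,y)=\mu$ satisfies $\varepsilon(\gamma)=\varepsilon(p)=1$ and $\varepsilon(f)=0$. So $L_\varepsilon$ and $R_\varepsilon$ fix each $\gamma$ and $f$, which proves b).

Finally, define states $\tau_1(\mu,x,y)=\tau(x)$ and $\tau_2(\mu,x,y)=\tau(y)$. For $\gamma\neq1$, both vanish on $\gamma$ and on $\gamma f$. Both also vanish on $\gamma p=p$. Hence
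\[R_{\tau_i}(\gamma)=\tau_i(\gamma)1,\qquad R_{\tau_i}(\gamma f)=\tau_i(\gamma f)\gamma+\tau_i(p)\gamma f=\tau_i(\gamma f)1.\]
So $\tau_1$ and $\tau_2$ are left invariant. They are distinct, since $\tau_1(f)=1$ and $\tau_2(f)=0$. By Corollary \ref{CorTwo}, there is no right invariant state.
\end{proof}

\begin{Rem}
No hypothesis in conditions (iii) and (iv) of Theorem \ref{TheoMain} can be omitted. Theorem \ref{TheoEx} and its opposite show this for (R) and (L) in (iii), and for the existence of the integral in (iv). Raum's category $1\to2$ shows it for the symmetry of $\sim$. The multiplicative monoid $\{0,1\}$, for which evaluation at $0$ is an invariant state, shows it for (L) in (iv), and also for \eqref{EqW} in (v).
\end{Rem}

\end{document}
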